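\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\GS}{\mathfrak S}
\newcommand{\GH}{\mathfrak H}
\newcommand{\GK}{\mathfrak K}
\newcommand{\gh}{\mathfrak h}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CL}{\mathcal L}
\newcommand{\ba}{\mathbf a}
\newcommand{\bx}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Markov gap of free fermions in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Reflected entropy, Chern insulators, quasi-normed ideals, Fredholm index, sum rules}

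\begin{abstract}
Siva, Zou, Soejima, Mong and Zaletel conjectured that the Markov gap of two large adjacent regions in an insulator with Chern number $\nu$, minimised over unitaries acting near the ends of the common boundary, equals $\frac{|\nu|}{3}\log 2$. We prove this for all quasi-free lattice states with rapidly decaying correlations, the minimum being taken over quasi-free unitaries with ancillas. The proof combines bounds for non-smooth functions of operators in quasi-normed ideals with a sharp inequality between two conditional mutual informations and a Fredholm index.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a combination of entropies which is expected to detect the chiral edge modes of a two-dimensional insulator from its bulk state. We consider free fermions, so the state is an orthogonal projection $P$ in the $\ell^2$-space of a planar lattice. The entropy of a finite set $X$ with indicator $\chi_X$ is
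\[
S(X)=\tr\eta(\chi_XP\chi_X),\qquad \eta(t)=-t\log t-(1-t)\log(1-t).
\]
Let $A,B$ be disjoint finite sets, and let $G$ be the compression of $P$ to $A\cup B$. The \emph{canonical purification} of $G$ is the projection
\begin{equation}\label{pur:eq}
\hat P=\begin{pmatrix}G&(G-G^2)^{1/2}\\ (G-G^2)^{1/2}&I-G\end{pmatrix}
\end{equation}
on two copies of $\ell^2(A\cup B)$. Denote the second copies of $A,B$ by $A^*,B^*$. The \emph{reflected entropy} $S_R$ is the entropy of $A\cup A^*$ in the state $\hat P$, see \cite{DF,BC}, and the \emph{Markov gap} is
\[
h(A:B)=S_R-S(A)-S(B)+S(A\cup B).
\]
It is non-negative \cite{DF}, and it measures entanglement that is irreducibly tripartite \cite{Zou,HPS}.

Suppose that $A$ and $B$ are adjacent regions of size $L$. Each of the four entropies is of order $L$, but $h$ is expected to come only from the two points where $A$, $B$ and their complement meet. Its value can be changed by a unitary acting near these points, a \emph{smoother}. It was conjectured in \cite{Siva} that the part which no smoother removes is $\frac{c_+}{3}\log2$, where $c_+$ is the minimal total central charge of the edge. For an insulator with Chern number $\nu$ this reads
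\begin{equation}\label{conj:eq}
\inf_{\textup{smoothers}}\ \lim_{L\to\infty}h(A:B)=\frac{|\nu|}{3}\log 2.
\end{equation}
The evidence for \eqref{conj:eq} consists of a numerical minimisation over quasi-free smoothers \cite{Siva}, and of computations with edge field theories \cite{LSKR}. Obstructions of a related kind, stated in terms of strict area laws or approximate Markov properties, are discussed in \cite{LLMS,Yang}. To our knowledge neither of the two inequalities in \eqref{conj:eq} has been proved for any lattice model with $\nu\ne0$.

Our aim is to prove \eqref{conj:eq} for quasi-free smoothers and every $P$ with a rapidly decaying kernel, see Theorem \ref{gap:thm} for the precise statement. Periodicity is not assumed. Interacting states and interacting smoothers are not treated. The lower bound holds with or without ancillary orbitals, while our proof of the upper bound uses them.

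The first difficulty is that $h$ is built from $P$ by means of two non-Lipschitz functions, $t^{1/2}$ and $\eta$. Here we follow the idea of Sobolev \cite{Sob}. A singular function is expressed through resolvents, and their growth near the singularity is absorbed by interpolating a trivial norm bound with a bound in a Schatten class of small exponent. We use his theorem for $t^{1/2}$, and adapt his argument to $\eta$. It follows that $h$ splits into two finite junction terms which are continuous in the state. The same estimates allow us to classify junctions modulo operators with rapidly decaying singular values, which gives the upper bound.

The lower bound is a consequence of the inequality
\begin{equation}\label{ptol:eq}
e^{-6\CI/|\nu|}+e^{-6\CI'/|\nu|}\le1
\end{equation}
for the two conditional mutual informations of four regions meeting at a point. In \cite{KLLMS} the solution $c$ of $e^{-6\CI/c}+e^{-6\CI'/c}=1$ was proposed as a total central charge, and \eqref{ptol:eq} says that $c\ge|\nu|$. To prove it we bound $\CI$ and $\CI'$ from below by integrals of two scattering determinants against the \emph{same} measure, of mass $1/6$. The index forces $|\nu|$ channels to be transmitted, and the two determinants have to share them.

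Several ingredients are borrowed. The representation of $\eta$ by logarithms is standard, see e.g. \cite{KL}. Our use of the Poisson inequality is modelled on Szeg\H o-type sum rules \cite{KS}. The link between an index and ballistic channels goes back to \cite{Kit}, see also \cite{ABJ}. Section \ref{opt:sect} is a version, modulo a smaller ideal, of the simplest case of the theory in \cite{BDF}. The idea of averaging a Ptolemy relation was suggested by the cross-ratio inequalities for positive representations \cite{FG,LZ}.

The results are stated in Sect. \ref{main:sect}, and \eqref{ptol:eq} is proved in Sect. \ref{proof:sect}. Sect. \ref{tri:sect} and \ref{opt:sect} deal with a single junction. In Sect. \ref{lat:sect} we return to the lattice.

\section{Main results}\label{main:sect}

\subsection{Quasi-normed ideals}
All Hilbert spaces are separable. We write $\|\cdot\|_q$ for the (quasi-)norm of the Schatten class $\GS_q$. For $q\le1$ the functional $\|\cdot\|_q^q$ is subadditive, so it does not exceed the sum of the $q$-th powers of the moduli of the matrix entries. We also use Weyl's inequality $\sum|\lambda_k(T)|^q\le\|T\|_q^q$ and the bound
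\begin{equation}\label{interp:eq}
\|T\|_q^2\le\|T\|\,\|T\|_{q/2}.
\end{equation}
Let $\GS_0=\bigcap_{q>0}\GS_q$. The notation $T_1\equiv T_2$ means that $T_1-T_2\in\GS_0$. The next result is \cite[Theorem 2.4]{Sob} with $\gamma=1/2$, $\sigma=1/3$.

\begin{prop}\label{sob:prop}
Let $0\le T_1,T_2\le I$, let $J$ be bounded, and let $0<q\le1$. Then
\[
\|T_1^{1/2}J-JT_2^{1/2}\|_q\le C_q\|J\|^{2/3}\|T_1J-JT_2\|_{q/3}^{1/3}.
\]
\end{prop}

\subsection{The Markov gap}
Let $\mathbb L=(\mathbb Z+\frac12)^2$ and $\langle x\rangle=1+|x|$.

\begin{cond}\label{P:cond}
$P$ is an orthogonal projection on $\ell^2(\mathbb L;\mathbb C^n)$ such that $|P(x,y)|\le C_N\langle x-y\rangle^{-N}$ for all $N$.
\end{cond}

This holds for the Fermi projection of any bounded, gapped, finite-range Hamiltonian. Let $\vartheta(x)=\arg x$. The \emph{Chern number} $\nu$ is the index of $Pe^{i\vartheta}P$ on $\ran P$. It is not affected by compact changes of $P$ or by a shift of the origin. By \cite{ASS}, with a fixed choice of sign,
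\begin{equation}\label{ass:eq}
\nu=\pm\tr(P-e^{i\vartheta}Pe^{-i\vartheta})^3.
\end{equation}

Let $A_L$ and $B_L$ be the lattice points of $(-L,0)\times(0,L)$ and $(0,L)\times(0,L)$, and let $C_L$ be the rest of $\mathbb L$. These sets meet at $o_-=(0,0)$ and $o_+=(0,L)$. For an integer $R\ge0$ add $R$ orbitals to each site. An \emph{$R$-smoothing} of $P$ is a projection
\[
U_+U_-(P\oplus P_0)U_-^*U_+^*.
\]
Here $U_\pm$ is a unitary acting only on the sites within distance $R$ of $o_\pm$, and $P_0$ projects onto some of the added orbitals at these sites. Let $h(L,R)$ be the infimum of $h(A_L:B_L)$ over all $R$-smoothings. It is non-increasing in $R$, and $h(L,0)$ is the Markov gap of $P$ itself.

\begin{thm}\label{gap:thm}
Let $P$ satisfy Condition \ref{P:cond}. Then for every $R\ge 0$
\begin{equation}\label{low:eq}
\frac{|\nu|}{3}\log2\le\liminf_{L\to\infty}h(L,R)\le\limsup_{L\to\infty}h(L,R)<\infty.
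\end{equation}
Moreover,
\begin{equation}\label{up:eq}
\lim_{R\to\infty}\limsup_{L\to\infty}h(L,R)=\frac{|\nu|}{3}\log2.
\end{equation}
\end{thm}

For disjoint finite sets write $I(X:Z|Y)=S(X\cup Y)+S(Y\cup Z)-S(Y)-S(X\cup Y\cup Z)$.

\begin{thm}\label{four:thm}
Let $P$ satisfy Condition \ref{P:cond} with $\nu\neq0$. Split the plane into four consecutive sectors $\Lambda_1,\dots,\Lambda_4$ of positive angles with apex $0$, and put $\Lambda_j^L=\{x\in\Lambda_j\cap\mathbb L:|x|<L\}$. Then $I_L=I(\Lambda_1^L:\Lambda_3^L|\Lambda_2^L)$ and $I_L'=I(\Lambda_2^L:\Lambda_4^L|\Lambda_3^L)$ satisfy
\[
\limsup_{L\to\infty}\bigl(e^{-6I_L/|\nu|}+e^{-6I'_L/|\nu|}\bigr)\le1.
\]
\end{thm}

\subsection{An inequality for four operators}
By a \emph{quadruple} we mean a collection $\ba=(a_1,\dots,a_4)$ of non-negative operators with sum $I$. Indices are taken modulo $4$. For $\beta>0$ put $N(z,w)=za_1+\beta a_2+wa_3+a_4$, and define
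\begin{equation}\label{I:eq}
\CI(\ba)=\int_0^\infty\frac{d\beta}{(\beta-1)^2}\int_1^\beta\!\!\int_1^\beta\|a_1^{1/2}N(z,w)^{-1}a_3^{1/2}\|_2^2\,dz\,dw\in[0,\infty],
\end{equation}
and $\CI'(\ba)=\CI(a_2,a_3,a_4,a_1)$. The value $\CI$ is symmetric in $a_1,a_3$. The substitution $(\beta,z,w)\to(1,z,w)/\beta$ shows that it is also symmetric in $a_2,a_4$.

\begin{lem}\label{ent:lem}
If $a_1,a_2,a_3$ have finite rank, then
\[
\CI(\ba)=\tr\bigl[\eta(a_1+a_2)+\eta(a_2+a_3)-\eta(a_2)-\eta(a_1+a_2+a_3)\bigr].
\]
\end{lem}

\begin{proof}
We have
\[
\eta(t)=\int_0^\infty\frac{\log(1-t+\beta t)-t\log\beta}{(\beta-1)^2}\,d\beta,
\]
since both sides vanish at $t=0,1$ and have the second derivative $-1/(t(1-t))$. In the trace the linear terms cancel. The logarithms give $F(\beta,1)+F(1,\beta)-F(1,1)-F(\beta,\beta)$, where $F=\log\det N$. It remains to note that $-\partial_z\partial_wF=\tr(N^{-1}a_1N^{-1}a_3)$.
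\end{proof}

Thus for $a_j=P\chi_jP$ on $\ran P$ the number $\CI$ is a conditional mutual information.

\begin{cond}\label{a:cond}
The operators $a_1a_3$, $a_2a_4$ and all $[a_j,a_k]$ are compact.
\end{cond}

Under this condition the joint essential spectrum of $\ba$ lies on the closed polygon
\[
\Gamma=\{t\in[0,1]^4:t_1+\dots+t_4=1,\ t_1t_3=t_2t_4=0\}.
\]
We orient $\Gamma$ through the vertices $1,2,3,4$, and denote by $\Gamma_k$ the edge from $k$ to $k+1$. The map $t_j\mapsto a_j$ extends to a $*$-homomorphism of $C(\Gamma)$ into the Calkin algebra. An operator representing the image of $f$ is said to have the \emph{symbol} $f$. Define the \emph{index} of $\ba$ as
\[
\nu=\ind(a_1+ia_2-a_3-ia_4).
\]
By homotopy, an operator with a non-vanishing symbol of winding number $m$ has index $m\nu$.

\begin{thm}\label{op:thm}
Let $\ba$ satisfy Condition \ref{a:cond}. Then for all $\lambda\in(0,1)$
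\begin{equation}\label{lin:eq}
(1-\lambda)\,\CI(\ba)+\lambda\,\CI'(\ba)\ge\frac{|\nu|}{6}\,\eta(\lambda).
\end{equation}
In particular, \eqref{ptol:eq} holds if $\nu\ne0$.
\end{thm}

\begin{rem}\label{hardy:rem}
The theorem is sharp. Let $H$ be the Hardy projection on $L^2(\mathbb R)$, with kernel $\frac{i}{2\pi}(x-y+i0)^{-1}$. Let $a_j=H\chi_jH$ for four consecutive arcs $\Lambda_j$ of $\mathbb R\cup\{\infty\}$. By the theory of Toeplitz operators with piecewise continuous symbols \cite{GKr}, Condition \ref{a:cond} holds and $|\nu|=1$. The operator $N$ is the Toeplitz operator with a positive step function $\phi$ as its symbol. If $O$ is outer and $|O|^2=\phi$, then $HN^{-1}H=O^{-1}H\bar O^{-1}$. Hence the integrand in \eqref{I:eq} equals $(zw)^{-1}\|\chi_1H\chi_3\|_2^2$. Since
\begin{equation}\label{mass:eq}
\int_0^\infty\frac{\log^2\beta}{(\beta-1)^2}\,d\beta=\frac{2\pi^2}{3},
\end{equation}
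we obtain
\begin{equation}\label{hardy:eq}
\CI=\frac16\int_{\Lambda_1}\int_{\Lambda_3}\frac{dx\,dy}{(x-y)^2},\qquad
\CI'=\frac16\int_{\Lambda_2}\int_{\Lambda_4}\frac{dx\,dy}{(x-y)^2}.
\end{equation}
The integrals are logarithms of cross-ratios, as expected from \cite{LX}, and \eqref{ptol:eq} becomes Ptolemy's identity.
\end{rem}

\section{Proof of Theorem \ref{op:thm}}\label{proof:sect}

\subsection{A sum rule}
For a contraction $s$ put $\CL(s)=-\log\det(I-s^*s)\in[0,\infty]$, with $\CL(s)=\infty$ if $s\notin\GS_2$. Then $\CL(s^*)=\CL(s)$. If finite rank projections $\Pi$ increase to $I$, then $\CL(s\Pi)$ increases to $\CL(s)$.

For $\bx\in(0,\infty)^4$ and $\eps\in(0,\pi/2)$ define
\[
N_\eps=x_2a_2+x_4a_4-e^{-i\eps}(x_1a_1+x_3a_3),\qquad
s_{jk}=2\sin\eps\,(x_jx_k)^{1/2}a_j^{1/2}N_\eps^{-1}a_k^{1/2}.
\]
The operators $s_{jk}$ depend only on the class of $\bx$ in the group $(0,\infty)^4/(0,\infty)$. On this group, in the chart $x_4=1$, introduce the measure
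\[
d\mu=\frac1{4\pi^2}\prod_{j=1}^4\frac{x_j}{x_j+x_{j+1}}\cdot\frac{dx_1dx_2dx_3}{x_1x_2x_3}.
\]
The last factor is the Haar measure, so $\mu$ is invariant under the reversal $\bx\mapsto(x_4,x_3,x_2,x_1)$. Integrating in $x_1,x_3$ and using \eqref{mass:eq}, we find that $\mu$ has total mass $1/6$.

\begin{lem}\label{sum:lem}
For any quadruple, $s_{13}$ and $s_{24}$ are contractions. There are functions $v_\eps(\bx)\ge0$, tending to $1$ a.e. as $\eps\to0$, such that
\[
\CI\ge\int\CL(s_{13})\,v_\eps\,d\mu,\qquad \CI'\ge\int\CL(s_{24})\,v_\eps\,d\mu.
\]
\end{lem}

\begin{proof}
Put $\theta=\pi-\eps$ and $\gamma=\pi/\theta$. A non-negative superharmonic function $f$ in $\mathbb C_+$ dominates, in the sector $0<\arg z<\theta$, the Poisson integral of its values on the ray $\arg z=\theta$. Mapping the sector by $z^\gamma$ and using Fatou's lemma, we get for $z_0>0$
\begin{equation}\label{poisson:eq}
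\liminf_{\delta\downarrow0}\frac{f(z_0+i\delta)}{\delta}\ge\int_0^\infty k_\eps(z_0,x)f(xe^{i\theta})\,dx,\quad
k_\eps(z_0,x)=\frac{\gamma^2(z_0x)^{\gamma-1}}{\pi(z_0^\gamma+x^\gamma)^2}.
\end{equation}

Fix $\beta>0$. For $z,w\in\mathbb C_+\cup(0,\infty)$ the operator $N=N(z,w)$ is invertible, because its numerical range lies in the convex hull of $z,\beta,w,1$. Denote
\[
M(z,w)=a_1^{1/2}N^{-1}a_3^{1/2},\qquad s(z,w)=2(\im z\,\im w)^{1/2}M(z,w).
\]
For fixed $w\in\mathbb C_+$ the function $\Theta(z)=I-2i\im w\;a_3^{1/2}N^{-1}a_3^{1/2}$ is holomorphic. From
\[
N^{-1}-(N^*)^{-1}=-2i(N^*)^{-1}(\im z\,a_1+\im w\,a_3)N^{-1}
\]
we find that $\Theta^*\Theta=I-s^*s$. In particular, $s$ is a contraction. If $\Pi$ is the projection onto the span of orthonormal vectors $\xi_1,\dots,\xi_m$, then
\[
f(z)=\CL(s(z,w)\Pi)=-\log\|\Theta(z)\xi_1\wedge\dots\wedge\Theta(z)\xi_m\|^2
\]
is non-negative and superharmonic. The left-hand side of \eqref{poisson:eq} for this $f$ is $4\im w\,\|M(z_0,w)\Pi\|_2^2$. Letting $\Pi\uparrow I$, we obtain
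\begin{equation}\label{step1:eq}
4\im w\,\|M(z_0,w)\|_2^2\ge\int_0^\infty k_\eps(z_0,x)\,\CL\bigl(s(xe^{i\theta},w)\bigr)\,dx.
\end{equation}
Next, for fixed $z_0>0$ the function
\[
\im w\,\|\Pi M(z_0,w)\|_2^2=-\im\tr\bigl(\Pi a_1^{1/2}N(z_0,w)^{-1}a_1^{1/2}\Pi\bigr)
\]
is non-negative and harmonic in $w\in\mathbb C_+$. Apply \eqref{poisson:eq} to it at $w_0>0$, let $\Pi\uparrow I$, and use \eqref{step1:eq}:
\[
\|M(z_0,w_0)\|_2^2\ge\frac14\iint k_\eps(z_0,x)k_\eps(w_0,y)\,\CL\bigl(s(xe^{i\theta},ye^{i\theta})\bigr)\,dx\,dy.
\]
The last operator is $s_{13}$ at $\bx=(x,\beta,y,1)$. Substitute this bound in \eqref{I:eq}. Since
\[
\frac1{\beta-1}\int_1^\beta k_\eps(z_0,x)\,dz_0\to\frac1{\pi(x+1)(x+\beta)},\quad\eps\to0,
\]
we get the first inequality.

Now apply it to the quadruple $(a_4,a_3,a_2,a_1)$, for which $\CI$ equals $\CI'(\ba)$, with the reversed weights. The operator $N_\eps$ is replaced by $-e^{-i\eps}N_\eps^*$, and $s_{13}$ by $-e^{i\eps}s_{24}^*$. The measure $\mu$ does not change. This gives the second inequality, with another weight $v_\eps$, and we take the smaller of the two.
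\end{proof}

\subsection{The role of the index}

\begin{lem}\label{ind:lem}
Let $\ba$ satisfy Condition \ref{a:cond} with $\nu>0$. Then for $\mu$-a.e. $\bx$
\[
\liminf_{\eps\to0}\bigl[(1-\lambda)\CL(s_{13})+\lambda\CL(s_{24})\bigr]\ge\nu\,\eta(\lambda).
\]
\end{lem}

\begin{proof}
Put $W=\sum x_ja_j$. The operators $W^{-1/2}x_ja_jW^{-1/2}$ form a quadruple with the symbols $x_jt_j/\sum x_kt_k$, so it satisfies Condition \ref{a:cond} and has index $\nu$. By the polar decomposition of $(x_ja_j)^{1/2}W^{-1/2}$, its operators $s_{jk}$ at the point $(1,1,1,1)$ have the same singular values as the original ones at $\bx$. We therefore assume that all $x_j=1$, and denote $T=a_1+a_3$.

The number $1/2$ is an eigenvalue of $T$ if and only if, in the original notation, $x_1a_1+x_3a_3-x_2a_2-x_4a_4$ has a kernel. On each curve $r\mapsto(rx_1,x_2,rx_3,x_4)$ this happens for countably many $r$. Discarding a null set, we assume that $1/2$ is not an eigenvalue.

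\underline{Step 1: the four channels.}
Choose a self-adjoint $K$ whose symbol equals $k$ on the part of $\Gamma_k$ where $\frac14\le t_1+t_3\le\frac34$, $k=1,\dots,4$. Let $e_1,\dots,e_4$ be its spectral projections for the four intervals into which the points $\frac32,\frac52,\frac72$ divide $\mathbb R$. Let $\psi$ be continuous and supported in $[\frac14,\frac34]$. Then
\begin{equation}\label{sym:eq}
\psi(T)e_k\ \text{ and }\ e_k\psi(T)\ \text{ have the symbol }\ \psi(t_1+t_3)\chi_{\Gamma_k}.
\end{equation}
Indeed, $e_k$ is the sum of a continuous function of $K$ and a bounded function of $K$ vanishing near $1,2,3,4$. The product of the latter with $\psi(T)$ is compact.

We have $s_{jk}=a_j^{1/2}\Phi a_k^{1/2}$, where $\Phi=\Phi_\eps(T)$ and
\[
\Phi_\eps(t)=\frac{2\sin\eps}{1-t-e^{-i\eps}t},\qquad|\Phi_\eps(t)|\le\frac{C\eps}{|t-\frac12|+\eps},\quad t\in[0,1].
\]
Thus $\Phi$ is uniformly bounded, $\|\Phi(T-\frac12)\|\to0$, and $\Phi,\Phi^*\to0$ strongly. Suppose that the symbol of an operator $D$ vanishes at the midpoints of the four edges. Then modulo compact operators $D$ is a norm limit of multiples of $T-\frac12$, and so $\|\Phi D\|+\|D\Phi\|\to0$. Put $E_j=e_{j-1}+e_j$. By \eqref{sym:eq} with $\psi(\frac12)=1$, this observation applies to $D=a_j^{1/2}-2^{-1/2}\psi(T)E_j$ and to its adjoint. Consequently, in the operator norm,
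\begin{equation}\label{sE:eq}
s_{jk}=\tfrac12E_j\Phi E_k+o(1),\quad\eps\to0.
\end{equation}

\underline{Step 2: transmitted vectors.}
The function
\[
1-it\Phi_\eps(t)=\frac{1-t-e^{i\eps}t}{1-t-e^{-i\eps}t}
\]
is unimodular, and differs from $1-\frac i2\Phi_\eps$ by $O(\eps)$. Its argument grows by $2\pi-2\eps$ as $t$ decreases from $1$ to $0$. Changing it by $O(\eps)$, we get a continuous unimodular function $u_\eps$, equal to $1$ outside $(\frac14,\frac34)$, which winds once. Let $U=u_\eps(T)$. Since $E_1E_3=E_2E_4=0$, formula \eqref{sE:eq} gives
\begin{equation}\label{sU:eq}
s_{13}=iE_1UE_3+o(1),\qquad s_{24}=iE_2UE_4+o(1).
\end{equation}
By \eqref{sym:eq}, the operator $I+e_3(U-I)e_3$ has the symbol $u_\eps(t_3)$ on $\Gamma_3$ and $1$ elsewhere. Its index is therefore $\nu$. Hence there is a $\nu$-dimensional subspace $\mathfrak V\subset\ran e_3$ on which $e_3U=0$. For $\xi\in\mathfrak V$ we have $E_3\xi=E_4\xi=\xi$. As $E_1+E_2\ge I-e_3$, it follows from \eqref{sU:eq} that
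\[
\|s_{13}\xi\|^2+\|s_{24}\xi\|^2\ge\|(I-e_3)U\xi\|^2-o(1)\|\xi\|^2=(1-o(1))\|\xi\|^2.
\]

Let $M,M'\ge0$ be the compressions of $I-s_{13}^*s_{13}$ and $I-s_{24}^*s_{24}$ to $\mathfrak V$. We have shown that $M+M'\le(1+o(1))I$. By the concavity of $\log\det$,
\[
(1-\lambda)\log\det M+\lambda\log\det M'+\nu\eta(\lambda)\le\log\det(M+M')\le o(1).
\]
Since $\CL(s_{13})\ge-\log\det M$ and $\CL(s_{24})\ge-\log\det M'$, the lemma follows.
\end{proof}

\subsection{Completion of the proof}
Interchanging $a_2$ and $a_4$ preserves $\CI,\CI'$ and changes the sign of $\nu$. So we may assume that $\nu>0$. Lemmas \ref{sum:lem}, \ref{ind:lem} and Fatou's lemma show that the left-hand side of \eqref{lin:eq} is at least $\nu\eta(\lambda)\int d\mu=\nu\eta(\lambda)/6$. Inequality \eqref{ptol:eq} is trivial if $\CI$ or $\CI'$ is infinite. Otherwise it follows from
\[
\max_\lambda\bigl[\eta(\lambda)-(1-\lambda)r-\lambda r'\bigr]=\log(e^{-r}+e^{-r'}).
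\]
\qed

\section{Estimates for a trijunction}\label{tri:sect}

\subsection{Definitions}
Let $\GH=\GH_A\oplus\GH_B\oplus\GH_C$, with the projections $\chi_A,\chi_B,\chi_C$. We call an orthogonal projection $P$ on $\GH$ a \emph{trijunction} if its six \emph{triple products}
\[
\chi_XP\chi_YP\chi_Z,\qquad\{X,Y,Z\}=\{A,B,C\},
\]
belong to $\GS_0$. Its \emph{triple} $\mathbf p$ consists of the operators $p_X=P\chi_XP$ on $\ran P$. Their sum is $I$, so $[p_A,p_B]=[p_B,p_C]=[p_C,p_A]$. Multiplying these three expressions by $p_C,p_A,p_B$ respectively and adding, we see that
\begin{equation}\label{triple:eq}
[p_X,p_Y]\equiv0,\qquad p_Ap_Bp_C\equiv0.
\end{equation}
Hence $p_A+\omega p_B+\omega^2p_C$, $\omega=e^{2\pi i/3}$, is Fredholm. Its index is called the index of $P$.

Put $\chi=\chi_A+\chi_B$, $G=\chi P\chi$ and $E=\chi_A$. Define the \emph{purified quadruple} $\ba$ on $\GH$ by
\begin{align*}
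a_1&=G^{1/2}EG^{1/2},& a_2&=G^{1/2}(I-E)G^{1/2},\\
a_4&=(I-G)^{1/2}E(I-G)^{1/2},& a_3&=(I-G)^{1/2}(I-E)(I-G)^{1/2},
\end{align*}
and set
\[
\gh(P)=\tfrac12\bigl(\CI(\ba)+\CI'(\ba)\bigr).
\]
The summand $\GH_C$, on which $a_3=I$, does not contribute. On $\GH_A\oplus\GH_B$ the map $(G^{1/2},(I-G)^{1/2})^{T}$ is an isometry onto the range of the projection \eqref{pur:eq}. It identifies $a_1,\dots,a_4$ with the compressions of $\chi_A,\chi_B,\chi_{B^*},\chi_{A^*}$ to this range.

If $\GH_A,\GH_B$ are finite-dimensional, then by Lemma \ref{ent:lem} $\CI=I(A:B^*|B)$ and $\CI'=I(B:A^*|B^*)$ in the state $\hat P$. In this state complementary sets have equal entropies, and so do $A$ and $A^*$, or $B$ and $B^*$. Therefore
\begin{equation}\label{hh:eq}
\CI=\CI'=\gh(P)=h(A:B).
\end{equation}

\subsection{Finiteness and continuity}
The next lemma controls the singularities of $\eta$, i.e. the limits $\beta\to0,\infty$. It plays the role of \cite[Lemma 2.2]{Sob}.

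\begin{lem}\label{sand:lem}
Let $\ba$ be a quadruple, $0<q\le1$, and
\[
\delta_q=\|a_1a_3\|_q^q+\sum_j\|[a_j,a_1]\|_q^q<\infty.
\]
Let $z,w$ lie between $1$ and $\beta$, and let $\kappa=\max(\beta,\beta^{-1})$. Then
\[
zw\,\|a_1^{1/2}N^{-1}a_3^{1/2}\|_2^2=zw\tr(a_1N^{-1}a_3N^{-1})\le\kappa^{3q}\delta_q.
\]
\end{lem}

\begin{proof}
The expressions are homogeneous in the four coefficients of $N$, so we may scale these into $[\kappa^{-1},1]$. Then $\|N^{-1}\|\le\kappa$. The identity
\begin{equation}\label{comm:eq}
a_1N^{-1}a_3N^{-1}=N^{-1}a_1a_3N^{-1}+N^{-1}[N,a_1]N^{-1}a_3N^{-1}
\end{equation}
gives $\|zw\,a_1N^{-1}a_3N^{-1}\|_q^q\le\kappa^{3q}\delta_q$. This operator has the same non-zero eigenvalues $\lambda_k$ as $MM^*$, where $M=(zw)^{1/2}a_1^{1/2}N^{-1}a_3^{1/2}$. As $za_1\le N$ and $wa_3\le N$, the operator $M$ is a contraction. Thus $\|M\|_2^2=\sum\lambda_k\le\sum\lambda_k^q$, and the claim follows from Lidskii's theorem and Weyl's inequality.
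\end{proof}

For $q=1/4$ this bound is integrable in \eqref{I:eq}, because $\kappa^{3/4}(\beta-1)^{-2}\log^2\beta\in L^1(0,\infty)$.

\begin{thm}\label{cont:thm}
\begin{enumerate}
\item If $P$ is a trijunction of index $\nu$, then
\[
\frac{|\nu|}6\log2\le\gh(P)<\infty.
\]
If all triple products vanish, then $\gh(P)=0$.
\item Let $P_m$ be trijunctions on $\GH$ with respect to decompositions $\chi_{X,m}$. Suppose that $P_m\to P$ and $\chi_{X,m}\to\chi_X$ strongly, and that the triple products converge in every $\GS_q$. Then $\gh(P_m)\to\gh(P)$.
\end{enumerate}
\end{thm}

\begin{proof}
Consider the $C^*$-algebra of bounded sequences of operators which converge strongly together with their adjoints. Let $\CJ$ consist of the sequences that converge in norm and are bounded in every $\GS_q$. It is a two-sided $*$-ideal. By \eqref{interp:eq} its elements converge in every $\GS_q$. We omit the index $m$, and write $\sim$ for equality modulo $\CJ$. For $0\le T_1,T_2\le I$,
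\begin{equation}\label{sq:eq}
T_1J\sim JT_2\quad\Longrightarrow\quad T_1^{1/2}J\sim JT_2^{1/2}.
\end{equation}
Indeed, the bounds in $\GS_q$ come from Proposition \ref{sob:prop}. The norm convergence follows by approximating $t^{1/2}$ with polynomials.

In the setting of (2) put
\[
Q=G-G^2=\chi P\chi_CP\chi,\qquad F=[E,G]=\chi_AP\chi_B-\chi_BP\chi_A.
\]
The triple products belong to $\CJ$, whence $[E,Q]\sim0$ and $QF\sim0$. By \eqref{sq:eq},
\[
[E,Q^{1/2}]\sim0,\qquad Q^{1/2}F\sim0.
\]
The first relation gives $a_1a_3=G^{1/2}EQ^{1/2}(I-E)(I-G)^{1/2}\sim0$, and similarly $a_2a_4\sim0$. Since $[E,Q]=(I-G)F-FG$, another application of \eqref{sq:eq} gives $FG^{1/2}\sim(I-G)^{1/2}F$. Therefore
\[
[a_1,a_2]=[a_1,G]=G^{1/2}FG^{1/2}\sim Q^{1/2}F\sim0.
\]
Using $\sum a_j=I$, we conclude that $[a_j,a_k]\sim0$ for all $j,k$.

By \eqref{comm:eq}, $a_1N^{-1}a_3N^{-1}\in\CJ$ for fixed $\beta,z,w$, so its traces converge to the trace of the limit. Lemma \ref{sand:lem} with $q=1/4$ provides an integrable majorant. Hence $\CI$ converges, and so does $\CI'$. This proves (2).

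For a constant sequence the same argument shows that $\gh(P)<\infty$ and that $\ba$ satisfies Condition \ref{a:cond}. If the triple products vanish, it can be run with the zero ideal in place of $\CJ$, and Lemma \ref{sand:lem} gives $\gh(P)=0$.

It remains to find the index of $\ba$. Let $\phi=\omega\chi_A+\omega^2\chi_B+\chi_C$. The operators $I+T_1T_2$ and $I+T_2T_1$ always have equal indices. Hence
\[
\nu=\ind\bigl(I+P(\phi-I)\chi P\bigr)=\ind\bigl(I+(\phi-I)G\bigr)=\ind\bigl(I+G^{1/2}(\phi-I)G^{1/2}\bigr).
\]
The last operator is $\omega a_1+\omega^2a_2+a_3+a_4$, and its symbol winds once. So $\ba$ has index $\nu$, and the lower bound is \eqref{lin:eq} with $\lambda=1/2$.
\end{proof}

\begin{rem}\label{dil:rem}
The functional $\gh$ is additive under direct sums. It depends only on the unitary equivalence class of the triple $\mathbf p$. Indeed, the subspace $\bigoplus_X\overline{\chi_X\ran P}$ reduces $P$ and all $\chi_X$, and $P=0$ on its complement. On this subspace the system is determined by $\mathbf p$ through the polar decompositions of $\chi_XP$.
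\end{rem}

\section{Trijunctions with the least Markov gap}\label{opt:sect}

\subsection{Two models}

\begin{lem}\label{H:lem}
For $A=(0,1)$, $B=(1,\infty)$, $C=(-\infty,0)$ the projections $H$ and $I-H$ are trijunctions of indices $-1$ and $1$, and $\gh(H)=\gh(I-H)=\frac16\log2$.
\end{lem}

\begin{proof}
Pass to the circle by the Cayley transform. The block of $H$ between two arcs with disjoint closures has a smooth kernel, and so belongs to $\GS_0$. Split the arc $Y$ in two, with one part away from $X$ and the other away from $Z$. This shows that $\chi_XH\chi_YH\chi_Z\in\GS_0$. The index is found from \cite{GKr}.

Identify $L^2(\mathbb R_-)$ with $L^2(\mathbb R_+)$ by reflection. Then $H$ has the diagonal blocks $G$, $I-G$ and the off-diagonal blocks $\pm iD$, where $D$ has the kernel $(2\pi(x+y))^{-1}$. Since $D\ge0$ and $H^2=H$, we have $D=(G-G^2)^{1/2}$. Up to a constant phase on $\mathbb R_-$, the projection $H$ is therefore its own canonical purification, with $A^*=(-1,0)$ and $B^*=(-\infty,-1)$. Both integrals in \eqref{hardy:eq} equal $\log2$. Finally, $I-H$ is the complex conjugate of $H$.
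\end{proof}

We call a triple \emph{classical} if it has the form $f_X(K)$. Here $K$ is a bounded self-adjoint operator on a space $\GK$, and $f_X\ge0$ are continuous functions on $\mathbb R$ with $\sum f_X=1$ and $f_Af_Bf_C=0$. This is the triple of the projection $P_K$ on $\GK\oplus\GK\oplus\GK$ with the blocks $f_X(K)^{1/2}f_Y(K)^{1/2}$. The triple products of $P_K$ vanish, so $\gh(P_K)=0$.

\begin{lem}\label{class:lem}
The triple $\mathbf p$ of a trijunction of index zero coincides modulo $\GS_0$ with a classical triple.
\end{lem}

\begin{proof}
Let $\mathcal M$ be the double commutant of $\mathbf p$ modulo $\GS_0$. By \eqref{triple:eq} it is a $*$-algebra, commutative modulo $\GS_0$, which contains $\mathbf p$ and $\GS_0$. It is closed under inversion. By Proposition \ref{sob:prop} it is closed under square roots of non-negative elements, and these respect the relation $\equiv$.

The operator $z=p_A+\omega p_B+\omega^2p_C$ has index zero. Hence $z\equiv ur$, where $u$ is unitary and $r>0$ is the invertible sum of $|z|$ and the projection onto $\ker z$. Clearly, $r,u\in\mathcal M$. Let $g_A,g_B,g_C$ be the operators $2\re u$, $2\re\bar\omega u$, $2\re\bar\omega^2u$. Then
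\begin{equation}\label{pX:eq}
3p_X\equiv I+rg_X.
\end{equation}

For self-adjoint $x,y\in\mathcal M$ put $x\wedge y=\frac12(x+y-|x-y|)$, so that $x\wedge y\le x$ and $x\wedge y\le y$. If $x,y\ge0$, then
\[
x+y\equiv\bigl((x-y)^2+4x^{1/2}yx^{1/2}\bigr)^{1/2}\ge|x-y|.
\]
Thus $x\wedge y$ is congruent to a non-negative element, and so is $xy\equiv x^{1/2}yx^{1/2}$. Let $d=(p_A\wedge p_B)\wedge p_C$. Then $d\equiv d_0$ with some $d_0\ge0$, and $p_X-d\ge0$. Expanding the product of the three operators $d+(p_X-d)$, we get
\[
0\equiv p_Ap_Bp_C\equiv d_0^3+d_1,\qquad d_1\ge0.
\]
It follows that $d_0^3\in\GS_0$, and hence $d\equiv0$.

On the other hand, if $x,g\in\mathcal M$ are self-adjoint and $x\equiv rg$, then $x^2\equiv(r^{1/2}|g|r^{1/2})^2$, so $|x|\equiv r|g|$. By \eqref{pX:eq} this gives $3d\equiv I-rm$, where $m=-\min_Xg_X$ is a function of $u$ with values in $[1,2]$. Therefore $r\equiv m^{-1}$ and $p_X\equiv\frac13(I+m^{-1}g_X)$. Writing $u=e^{iK}$, we see that the last triple is classical.
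\end{proof}

\subsection{Approximation by finite smoothers}

\begin{thm}\label{opt:thm}
Let $P$ be a trijunction of index $\nu$. Fix an orthonormal basis in each $\GH_X$, and put $\GH'_X=\GH_X\oplus\ell^2(\mathbb N)$, $\GH'=\bigoplus\GH'_X$. For every $\delta>0$ there are a projection $P_0$ on $\GH'\ominus\GH$ and a unitary $U$ on $\GH'$ such that $P_0$ and $U-I$ have finitely many non-zero matrix entries, and
\[
\gh\bigl(U(P\oplus P_0)U^*\bigr)\le\frac{|\nu|}6\log2+\delta.
\]
\end{thm}

\begin{proof}
Let $\mathbf t$ and $\bar{\mathbf t}$ be the triples of direct sums of $|\nu|$ copies of $H$ or $I-H$, with indices $\nu$ and $-\nu$. By Lemma \ref{class:lem}, $\bar{\mathbf t}\oplus\mathbf t\equiv\mathbf e$ and $\mathbf p\oplus\bar{\mathbf t}\equiv\mathbf e'$ with classical $\mathbf e,\mathbf e'$. Let $e_X=f_X(K)$ on $\GK$. Then on $\ran P\oplus\GK$
\[
\mathbf p\oplus\mathbf e\equiv\mathbf b,\qquad\mathbf b:=\mathbf e'\oplus\mathbf t.
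\]

Fix a basis of $\GK$, and identify each added $\ell^2(\mathbb N)$ with $\GK\oplus\ell^2(\mathbb N)$ by relabelling the basis vectors. Let $P'=P\oplus P_K$, extended by zero to the three spare summands. Then $P'=V_0V_0^*$ with an isometry $V_0:\ran P\oplus\GK\to\GH'$ such that
\[
\chi_XV_0=W_X(p_X\oplus e_X)^{1/2}.
\]
Using the spare summands, we can choose each $W_X$ to be an isometry into $\GH'_X$. Define the isometry $V=\sum_XW_Xb_X^{1/2}$. By Proposition \ref{sob:prop}, $V\equiv V_0$. Hence $P''=VV^*\equiv P'$ is a trijunction, and its triple is equivalent to $\mathbf b$. By Remark \ref{dil:rem} and Lemma \ref{H:lem},
\[
\gh(P'')=\frac{|\nu|}6\log2.
\]

The operator $Y=VV_0^*+(I-P'')(I-P')$ satisfies $Y\equiv I$. It maps $\ran P'$ unitarily onto $\ran P''$, and $\ker P'$ into $\ker P''$. So its second block has index zero. Completing the polar part of this block by a finite rank operator, we get a unitary congruent to $I$ which carries $P'$ into $P''$. Write it as $e^{iM}$ with $M=M^*\in\GS_0$.

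In each of the spaces $\GH'$ and $\GK$ let $\Pi_m$ be the projection onto the first $m$ basis vectors. Put $U_m=\exp(i\Pi_mM\Pi_m)$, and let $K_m$ be the compression of $K$ to $\Pi_m\GK$. Then $P_{K_m}$ has finitely many non-zero entries, and $P_{K_m}\to P_K$ strongly. The sequence $U_m-I$ belongs to the ideal $\CJ$ from the proof of Theorem \ref{cont:thm}. Consequently, the projections $U_m(P\oplus P_{K_m})U_m^*$ converge strongly to $P''$. Their triple products coincide modulo $\CJ$ with those of $P\oplus P_{K_m}$, which do not depend on $m$. By Theorem \ref{cont:thm}(2), the values of $\gh$ converge to $\gh(P'')$. It remains to take $m$ large.
\end{proof}

\section{Proofs of Theorems \ref{gap:thm} and \ref{four:thm}}\label{lat:sect}

\begin{lem}\label{sec:lem}
Let $P$ satisfy Condition \ref{P:cond}. With respect to three sectors of positive angles with apex $0$, it is a trijunction of index $\pm\nu$. For four such sectors the quadruple $a_j=P\chi_jP$ satisfies Condition \ref{a:cond} and has index $\pm\nu$.
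\end{lem}

\begin{proof}
If $x,y,z$ lie in three different sectors of a partition into three, then $|x|+|z|\le C(|x-y|+|y-z|)$. Hence the kernel of each triple product is bounded by $C_N\langle x\rangle^{-N}\langle z\rangle^{-N}$ for all $N$, and the operator belongs to $\GS_0$. For four sectors the kernels of $\chi_1P\chi_3$ and $\chi_2P\chi_4$ satisfy the same bound. The remaining commutators are compact by \eqref{triple:eq}, applied after merging two adjacent sectors.

Let $\phi$ take the values $1,\omega,\omega^2$, or $1,i,-1,-i$, on the sectors. Choose a piecewise linear homeomorphism $\gamma$ of the circle which maps the sectors onto equal arcs centred at these values, and put $\psi=e^{i\gamma(\vartheta)}$. The commutator $[P,\psi]$ is compact, and $P\psi P$ has index $\pm\nu$ by homotopy. Modulo compact operators, $P\bar\psi P\phi P$ equals $P\bar\psi\phi P$, which is invertible on $\ran P$ because $\re\bar\psi\phi\ge1/2$. Thus $\ind P\phi P=\pm\nu$.
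\end{proof}

\begin{proof}[Proof of Theorem \ref{four:thm}]
By Lemma \ref{ent:lem}, $I_L$ is the value of $\CI$ on the quadruple formed by the compressions to $\ran P$ of the indicators of $\Lambda_1^L,\Lambda_2^L,\Lambda_3^L$ and of the rest of $\mathbb L$. These converge strongly to the $a_j$ of Lemma \ref{sec:lem}. The Hilbert--Schmidt norm is strongly lower semicontinuous, so by Fatou's lemma $\liminf I_L\ge\CI(\ba)$. Likewise $\liminf I'_L\ge\CI'(\ba)$. Now use Theorem \ref{op:thm}.
\end{proof}

Seen from $o_\pm$, the partition $A_L,B_L,C_L$ converges to a partition into two quadrants and a half-plane. In the next lemma $\gh(P^\pm)$ refers to these limiting partitions.

\begin{lem}\label{loc:lem}
Let $L_k\to\infty$, and let $P_k$ satisfy Condition \ref{P:cond} with the same $n$, $C_N$ and $\nu$. Suppose that the translates of $P_k$ centred at $o_\pm$ converge entrywise to $P^\pm$. Then $P^\pm$ satisfy Condition \ref{P:cond} and have Chern number $\nu$. The Markov gap $h(A_{L_k}:B_{L_k})$ of $P_k$ tends to $\gh(P^-)+\gh(P^+)$.
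\end{lem}

\begin{proof}
By the uniform decay the convergence is strong, so $P^\pm$ are projections. For all the translates, the kernel of the difference in \eqref{ass:eq} is bounded by $C'_N\langle x\rangle^{-1}\langle x-y\rangle^{-N}$. These differences therefore converge in $\GS_3$, and the Chern number is preserved.

Embed $\mathbb L$ in the disjoint union of two copies of $\mathbb L$. The sites with $x_2\le L_k/2$ go to the first copy, and the others, shifted by $-o_+$, to the second. Assign the unused sites to $C$, and extend $P_k$ by zero. By \eqref{hh:eq}, the resulting trijunction has $\gh=h(A_{L_k}:B_{L_k})$. It converges strongly, together with its decomposition, to $P^-\oplus P^+$.

Let $\rho(x)$ be the distance from $x$ to $\{o_-,o_+\}$. If $x,y,z$ belong to three different sets among $A_L,B_L,C_L$, then
\[
\rho(x)+\rho(z)\le C(|x-y|+|y-z|),
\]
where $C$ is independent of $L$ by scaling. So after the embedding the kernels of the triple products are bounded by $C_N'\langle x\rangle^{-N}\langle z\rangle^{-N}$, uniformly in $k$. They converge entrywise, and hence in every $\GS_q$. Theorem \ref{cont:thm}(2) completes the proof.
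\end{proof}

\begin{proof}[Proof of Theorem \ref{gap:thm}]
Fix $R$. All $R$-smoothings of $P$ satisfy Condition \ref{P:cond} with constants independent of $L$, and have Chern number $\nu$. For each $L$ choose one whose Markov gap is within $1/L$ of $h(L,R)$. By a diagonal argument, every sequence $L\to\infty$ has a subsequence to which Lemma \ref{loc:lem} applies. Along it $h(L,R)\to\gh(P^-)+\gh(P^+)$. By Lemma \ref{sec:lem} and Theorem \ref{cont:thm}(1), each of the two terms is finite and not less than $\frac{|\nu|}6\log2$. This proves \eqref{low:eq}.

Suppose that \eqref{up:eq} fails. Then there are $\delta>0$ and sequences $R_k,L_k\to\infty$ such that
\begin{equation}\label{contra:eq}
h(L_k,R_k)\ge\frac{|\nu|}3\log2+3\delta.
\end{equation}
Passing to a subsequence, assume that the translates of $P$ centred at $o_\pm$ converge entrywise to $P^\pm$. Apply Theorem \ref{opt:thm} to $P^+$ and $P^-$ with the lattice basis. Place the finitely many added orbitals of each sector at a site of that sector next to the apex. The projection $P_0$ is carried into a coordinate projection by a unitary acting on these orbitals.

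Perform the same two operations on $P$ at the points $o_\pm$. For large $k$ this gives $R$-smoothings of $P$, with $R$ independent of $k$. Their translates converge entrywise to the smoothed projections $P^\pm$. By Lemma \ref{loc:lem},
\[
\limsup_{k\to\infty}h(L_k,R)\le\frac{|\nu|}3\log2+2\delta.
\]
Since $h(L_k,R_k)\le h(L_k,R)$ for large $k$, this contradicts \eqref{contra:eq}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABJ} J. Asch, O. Bourget, A. Joye, \emph{On stable quantum currents}, J. Math. Phys. \textbf{61} (2020), 092104.

\bibitem{ASS} J. Avron, R. Seiler, B. Simon, \emph{The index of a pair of projections}, J. Funct. Anal. \textbf{120} (1994), 220--237.

\bibitem{BDF} L. Brown, R. Douglas, P. Fillmore, \emph{Unitary equivalence modulo the compact operators and extensions of $C^*$-algebras}, Lecture Notes in Math. \textbf{345} (1973), 58--128.

\bibitem{BC} P. Bueno, H. Casini, \emph{Reflected entropy, symmetries and free fermions}, JHEP \textbf{05} (2020), 103.

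\bibitem{DF} S. Dutta, T. Faulkner, \emph{A canonical purification for the entanglement wedge cross-section}, JHEP \textbf{03} (2021), 178.

\bibitem{FG} V. Fock, A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES \textbf{103} (2006), 1--211.

\bibitem{GKr} I. Gohberg, N. Krupnik, \emph{On the algebra generated by Toeplitz matrices}, Funct. Anal. Appl. \textbf{3} (1969), 119--127.

\bibitem{HPS} P. Hayden, O. Parrikar, J. Sorce, \emph{The Markov gap for geometric reflected entropy}, JHEP \textbf{10} (2021), 047.

\bibitem{KS} R. Killip, B. Simon, \emph{Sum rules for Jacobi matrices and their applications to spectral theory}, Ann. of Math. \textbf{158} (2003), 253--321.

\bibitem{KLLMS} I. H. Kim, X. Li, T.-C. Lin, J. McGreevy, B. Shi, \emph{Conformal geometry from entanglement}, arXiv:2404.03725.

\bibitem{Kit} A. Kitaev, \emph{Anyons in an exactly solved model and beyond}, Ann. Physics \textbf{321} (2006), 2--111.

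\bibitem{KL} I. Klich, L. Levitov, \emph{Quantum noise as an entanglement meter}, Phys. Rev. Lett. \textbf{102} (2009), 100502.

\bibitem{LZ} G.-S. Lee, T. Zhang, \emph{Collar lemma for Hitchin representations}, Geom. Topol. \textbf{21} (2017), 2243--2280.

\bibitem{LLMS} X. Li, T.-C. Lin, J. McGreevy, B. Shi, \emph{Strict area law entanglement versus chirality}, Phys. Rev. Lett. \textbf{134} (2025), 180402.

\bibitem{LSKR} Y. Liu, R. Sohal, J. Kudler-Flam, S. Ryu, \emph{Multipartitioning topological phases by vertex states and quantum entanglement}, Phys. Rev. B \textbf{105} (2022), 115107.

\bibitem{LX} R. Longo, F. Xu, \emph{Relative entropy in CFT}, Adv. Math. \textbf{337} (2018), 139--170.

\bibitem{Siva} K. Siva, Y. Zou, T. Soejima, R. Mong, M. Zaletel, \emph{Universal tripartite entanglement signature of ungappable edge states}, Phys. Rev. B \textbf{106} (2022), L041107.

\bibitem{Sob} A. V. Sobolev, \emph{Functions of self-adjoint operators in ideals of compact operators}, J. London Math. Soc. \textbf{95} (2017), 157--176.

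\bibitem{Yang} T.-H. Yang, \emph{Modular commutator as a robust topological invariant and approximate Markovianity}, arXiv:2609.09019.

\bibitem{Zou} Y. Zou, K. Siva, T. Soejima, R. Mong, M. Zaletel, \emph{Universal tripartite entanglement in one-dimensional many-body systems}, Phys. Rev. Lett. \textbf{126} (2021), 120501.

\end{thebibliography}

\end{document}
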